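# Location and height of the vibrational resonance peak in two coupled overdamped anharmonic oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two weakly coupled overdamped anharmonic oscillators driven by a low-frequency signal and a high-frequency force. Gandhimathi, Rajasekar and Kurths found numerically that the response is largest when the orbit spends half of the signal period in each of two wells. We prove this in the limit of large high frequency, with no linearization in the signal and no adiabatic or harmonic-balance approximation. Every global maximum of the response belongs to a globally attracting symmetric orbit. It lies strictly after the onset of this behaviour and strictly before the bifurcation of the effective potential, where linear theory places it. Its height is determined within a factor of about two. The results include the single overdamped double well at every signal frequency.

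*Keywords:* Vibrational resonance; coupled oscillators; response amplitude; mean residence time; symmetry breaking.

## 1. Introduction

A bistable system can amplify a weak periodic signal when noise of suitable strength is added [1]. Landa and McClintock [2] found that a high-frequency force can replace the noise, and named the effect vibrational resonance (VR). The subject is reviewed in [3].

Gandhimathi, Rajasekar and Kurths [4] studied VR numerically in the system

$$\dot x=a_1x-b_1x^3+\gamma xy^2+f\sin\omega t+g\sin\Omega t,\qquad \dot y=a_2y-b_2y^3+\gamma x^2y. \tag{1}$$

With $T=2\pi/\omega$, the response amplitude is

$$Q=\limsup_{n\to\infty}\frac{2}{nTf}\Big|\int_0^{nT}x\,e^{i\omega t}dt\Big|.$$

They took $a_1=b_1=b_2=1$, $a_2=1.1$, $\gamma=0.01$, $f=0.2$, $\omega=0.1$ and $\Omega=5$. Two coexisting orbits merged at $g=2.67$, and $Q$ peaked at $g=2.98$. Their main conclusion was that the mean residence time at the peak is $T/2$.

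The usual theory of VR [3,5–7] first averages over the fast force. With $x=X-(g/\Omega)\cos\Omega t$, $y=Y$ and $s=g^2/(2\Omega^2)$, this gives the slow system

$$\dot X=(a_1-3b_1s+\gamma Y^2)X-b_1X^3+f\sin\omega t,\qquad \dot Y=(a_2+\gamma s+\gamma X^2-b_2Y^2)Y. \tag{2}$$

Its effective potential is bistable in $X$ when $\alpha>0$, where

$$\alpha(g)=a_1+\gamma a_2/b_2-(3-\varepsilon)b_1s,\qquad \varepsilon=\gamma^2/(b_1b_2).$$

One then linearizes about a minimum of this potential. The predicted peak has height $1/\omega$ and lies at the zero $g_0$ of $\alpha$. For the values above, $g_0\approx4.1$, far from $2.98$.

The averaging has been refined to high order [8], and finite signals have been treated approximately [9]. A shift of the peak below $g_0$ is known from simulations, and the scale $f^{-2/3}$ of the response to slow signals follows from a quasi-static argument. We claim neither observation as new. Such approximations do not locate the global maximum, however. For $\gamma=0$, balancing first harmonics gives $Q=1/\omega$ both on a symmetric orbit and on an asymmetric one. We know of no rigorous result that locates the maximum, even for $\gamma=0$.

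In this paper we obtain such a result for the full nonlinear system (2). Put $F=(b_1f^2/4)^{1/3}$. We take $b_1,b_2,f,\omega>0$ and assume

$$0\le\gamma\le0.01\min(b_1,b_2),\qquad 3.01F<a_1\le a_2,\qquad 5F\le a_2,\qquad 200\,\varepsilon\,\omega^3\le b_1f^2. \tag{3}$$

The values of $a_i,b_i,\gamma,f$ used in [4] satisfy (3) for all $\omega\le1.25$. This includes every signal frequency simulated there. For $\gamma=0$ the second oscillator can be deleted, and only $3.01F<a_1$ is needed. This essentially says that the signal is below the static switching threshold $3F=a_1$. By symmetry we restrict attention to $y>0$.

Section 2 describes the long-time behaviour of the slow system. Section 3 states and proves the main theorem. Section 4 transfers it to (1) for large $\Omega$, and section 5 gives the conclusions.

## 2. Influence of the low-frequency force on the slow motion

In sections 2 and 3, $t$ stands for $\omega t$, and $(X,Y)=\sqrt{\omega/b_1}\,(x,y)$. Define $w$ by $b_2Y^2=a_2+\gamma s+\gamma\omega w/b_1$. Then (2) becomes

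$$x'=r+\kappa\sin t,\qquad r=(a+\varepsilon w-x^2)x,\qquad w'=\nu\,(x^2-w). \tag{4}$$

Here $a=\alpha/\omega$ and $\kappa=f\sqrt{b_1}\,\omega^{-3/2}$, and $\nu=2(b_2/b_1)y^2$ is a positive function of $w$. For $\gamma=0$, all arguments below hold with $y$ and $w$ deleted. Write $\kappa=2\ell^3$, so that $\ell^2=F/\omega$. By (3),

$$\varepsilon\le\min(10^{-4},\kappa^2/200),\qquad a\le1.01a_2/\omega,\qquad 5\ell^2\le a_2/\omega.$$

All values $a\le3.01\ell^2$ occur as $g$ varies.

An *orbit* will mean a $2\pi$-periodic solution. It is *symmetric* if it is fixed by the reflection $(x,y)(t)\mapsto(-x,y)(t+\pi)$. We write $A_s\sin t+A_c\cos t$ for the first harmonic of $x$ and $A$ for its amplitude, so $Q=A/(\kappa\omega)$. Brackets denote the mean over a period.

On an orbit, $w=x^2$ at the extrema of $w$, so $\min x^2\le w\le\max x^2$. Averaging $w'/\nu$ and $ww'/\nu$ and using the Cauchy–Schwarz inequality gives

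$$\langle w\rangle=\langle x^2\rangle,\qquad \langle w^2\rangle=\langle wx^2\rangle\le\langle x^4\rangle. \tag{5}$$

If the range of $x$ has length $L$, then $A\le2L/\pi$.

**Proposition 1.**

(i) *Every solution converges to an orbit.*

(ii) *For $a\le3.01\ell^2$ there is exactly one symmetric orbit, and it depends continuously on $a$. It satisfies $|x|\le2.003\ell$, and $|x|<\ell$ when $a=3.01\ell^2$.*

(iii) *There is only one orbit for $a\le0$, and there are several for $a\ge3.01\ell^2$. Whenever there are several, each satisfies*

$$1.497A^2\le\min(a,\,3.01\ell^2). \tag{6}$$

(iv) *If there is only one orbit, no other solution stays in a compact subset of $y>0$ for all real $t$.*

*Proof.* Let $M_a$ be the positive root of $(1-\varepsilon)M^3-aM=\kappa$. The sets $\{|x|\le M,\ w\le M^2\}$ with $M\ge M_a$ are forward invariant, and $y$ stays away from zero.

If $\mu=\limsup|x|$, then $0\le\liminf w\le\limsup w\le\mu^2$, and hence $(1-\varepsilon)\mu^3-a\mu\le\kappa$. So the invariant rectangle $K=\{|x|\le M_a,\ 0\le w\le M_a^2\}$ attracts every solution. The same argument with suprema shows that $K$ contains the solutions in (iv).

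Brouwer's theorem, applied on $K$ to the half-period map followed by $x\mapsto-x$, gives a symmetric orbit. We have

- $M_a\le1.001\ell$ for $a\le-\ell^2$;
- $\ell\le M_a\le2.003\ell$ for $-\ell^2\le a\le3.01\ell^2$;
- $M_a^2\le1.34a$ for $a\ge3.01\ell^2$.

For two solutions, let $m,d$ be the half sum and half difference of $x_1,x_2$. Let $n,e$ be those of $y_1,y_2$, and let $\bar w=(w_1+w_2)/2$. Put $S=3m^2+d^2=x_1^2+x_1x_2+x_2^2$ and $p_0=2(b_2/b_1)n^2$. Subtracting the equations gives exactly

$$d'=-qd+ce,\qquad e'=cd-pe,$$

$$q=S-a-\varepsilon\bar w,\qquad p=p_0+\frac{\gamma}{b_1}(\bar w-m^2-d^2),\qquad c^2=2\varepsilon m^2p_0 .$$

On $K$ we have $p_0\ge2a_2/\omega\ge\max(10\ell^2,M_a^2)$, so $p\ge0.99p_0$. We use two criteria, each of which persists in a neighbourhood of the set where it is checked.

*Contraction.* If $q$ and $pq-c^2$ have positive lower bounds, then $d^2+e^2$ decays exponentially. Comparing a solution with its translate by $2\pi$ gives convergence to an orbit.

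*Cone.* Suppose that $p-q$ has a positive lower bound. Following the idea of Smith [10], put $Z=d^2-e^2$. Then

$$Z'=-2pZ+2(p-q)d^2 .$$

Again compare a solution with its translate. If $Z$ becomes positive, it stays positive. Then $x(2\pi k)$ is eventually monotone in $k$ and converges, and so does $y(2\pi k)$ because $|e|<|d|$. If $Z$ never becomes positive, then $|Z|$ and $\int_t^\infty d^2$ decay exponentially, and hence so does $d^2+e^2$. In both cases the solution converges to an orbit.

Two distinct solutions that stay in $K$ for all real $t$ have $Z>0$ throughout. Otherwise $Z$ would be negative somewhere and unbounded in backward time.

**Case $a\le-\ell^2$.** Here $q\ge3m^2+0.99\ell^2$, so contraction holds and all assertions follow.

**Case $-\ell^2\le a\le3.01\ell^2$.** Here

$$q\le3M_a^2-a=(2+\varepsilon)M_a^2+2\ell^3/M_a\le9.03\ell^2 .$$

Thus $p-q\ge p_0/12$, and the cone criterion holds. The $x$-components of distinct orbits never meet, so the symmetric orbit is unique. By compactness it is continuous in $a$. A nonperiodic solution as in (iv) has $x(2\pi k)$ strictly monotone, so it connects two different orbits. This proves (iv).

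For two distinct orbits, $u=e/d$ satisfies $|u|<1$ and $u'=c(1-u^2)-(p-q)u$. Multiplying by $u/(1-u^2)$ and averaging gives $\langle cu\rangle\ge\langle(p-q)u^2\rangle\ge0$. The Cauchy–Schwarz inequality then gives

$$\langle cu\rangle\le\langle c^2/(p-q)\rangle\le24\varepsilon\langle m^2\rangle .$$

Since $(\ln|d|)'=-q+cu$, we have $\langle q\rangle=\langle cu\rangle$. Using (5), we obtain

$$a\le\langle S\rangle\le a/(1-9\varepsilon). \tag{7}$$

In particular, several orbits can exist only if $a>0$.

Let $x_+$ be an asymmetric orbit and $x_-$ its reflection. For this pair, $m$ is the odd-harmonic part of $x_+$. Hence $\langle S\rangle\ge3A^2/2$, and (7) gives (6).

The symmetric orbit $x_0$ lies between $x_-$ and $x_+$. As in the classical three-solution argument for cubic equations [11],

$$S_{+0}+S_{0-}-S_{+-}=3x_0^2+(x_+-x_0)(x_0-x_-)\ge3x_0^2 .$$

By (7), $3\langle x_0^2\rangle\le a(1+9\varepsilon)/(1-9\varepsilon)$. So $x_0$ also satisfies (6).

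**Case $a\ge3.01\ell^2$.** Put $x_*=\sqrt{a/3}$. Where $0.97\le|x|/x_*\le1.03$, the quantity $|x|$ increases at a rate of at least $1.997x_*^3-2\ell^3>0$. Each solution therefore ends in the middle set $|x|<0.97x_*$ or in one of the two outer sets $\pm x>1.03x_*$.

In the middle set $q<0$, and the cone criterion holds. In each outer set $q\ge0.06a$ and $c^2\le2.68\varepsilon ap_0$, so contraction holds. Each outer set is forward invariant and thus contains an orbit.

On a middle orbit, $M=\max|x|$ satisfies $(a-M^2)M\le\kappa$ and $M<x_*$. This forces $M<\ell$. On a positive outer orbit, evaluating (4) at the two extrema of $x$ gives

$$(1-\varepsilon)(x_{\max}^2-x_{\min}^2)\le2\kappa/x_{\min}.$$

Since $x_{\min}>1.03\ell$, the range has length less than $2\ell$. Every orbit thus has $A<4\ell/\pi$, which implies (6). A symmetric orbit changes sign and is therefore a middle orbit. ∎

## 3. Vibrational resonance

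### A. Response amplitude $Q$ and mean residence time

Define $g_1$ by $\alpha(g_1)=3.01F$, and introduce the increasing function

$$\Psi(\sigma)=\min\big\{\sigma+0.41\sigma^3,\ \max(\sigma+0.154\sigma^3,\ 0.492\sigma^3)\big\}.$$

Let $\Psi(\sigma_*)=\kappa^2$ and $Q_*=\sqrt{\sigma_*}/(\kappa\omega)$. Since $\Psi(\sigma)\ge0.41\sigma^3$, we have $Q_*<0.74/F$.

**Theorem 1.** *Assume (3), and consider all solutions of (2) for all $g\ge0$.*

(a) *The response attains a maximum $Q_{\max}$, and $Q_{\max}>Q_*$.*

(b) *The set of $g$ at which some solution has $Q>Q_*$ is open and contained in $(g_1,g_0)$. For each $g$ in this set, and also for each $g\ge g_0$, all solutions converge to one symmetric orbit. On this orbit $X$ changes sign at intervals of exactly $T/2$.*

(c) *The height of the peak satisfies*

$$(\omega^2+1.88F^2)^{-1/2}<Q_{\max}<\min(1/\omega,\ 1.28/F).$$

(d) *For fixed $f$ and all sufficiently small $\omega$, we have $Q_{\max}\ge1.07/F$, and $\alpha\ge1.6F$ at every maximum.*

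Let $g_c$ be the infimum of the values of $g$ at which the orbit is unique. By Proposition 1 and the theorem, every maximizer $g_{\max}$ satisfies

$$g_1\le g_c<g_{\max}<g_0 .$$

For the parameters of [4], formally inserting $\Omega=5$ gives $2.45<g_{\max}<4.11$, which contains the simulated value $2.98$. The height satisfies $3.2<Q_{\max}<6$, whereas linear theory gives $10$.

The proof uses three consequences of (4). Put $\sigma=A^2$ and $E=2\langle x'^2\rangle$. On any orbit,

$$\langle x'r\rangle=-\tfrac\varepsilon2\langle w'x^2\rangle=-\tfrac\varepsilon2\langle\nu(x^2-w)^2\rangle\le0 .$$

Multiply $\kappa\sin t=x'-r$ in turn by $x$, by $x'$ and by itself, and average. This gives

$$\kappa A_s=-2\langle rx\rangle,\qquad -\kappa A_c\ge E\ge\sigma,\qquad \kappa^2\ge E+2\langle r^2\rangle. \tag{8}$$

Since $x$ cannot be constant, $A>0$.

### B. Orbits away from the resonance

**Lemma 1.** *If $a\le0$, or if there are several orbits, then every orbit satisfies $\kappa^2\ge\Psi(\sigma)$.*

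*Proof.* Suppose first that $a\le0$. By (5) and (8), $\kappa A_s\ge2(1-\varepsilon)\langle x^4\rangle$. Hölder's inequality gives

$$A\le2\langle x^4\rangle^{1/4}\langle|\cos|^{4/3}\rangle^{3/4},\qquad \langle|\cos|^{4/3}\rangle=\frac{\Gamma(7/6)}{\sqrt\pi\,\Gamma(5/3)}<0.58 .$$

Hence $\kappa A_s\ge0.6405\sigma^2$. Together with $-\kappa A_c\ge\sigma$, this gives $\kappa^2\ge\sigma+0.41\sigma^3$.

Now suppose that there are several orbits. By (6), $\kappa^2=4\ell^6\ge0.492\sigma^3$. This exceeds $\sigma+0.154\sigma^3$ when $0.154\sigma^2>1$. It remains to prove $\kappa^2\ge\sigma+0.154\sigma^3$ when $0.154\sigma^2\le1$.

We use the device of Modica and Mortola [12], which bounds a time integral by an integral over the range $I$ of $x$. Put

$$R^2=a+\varepsilon\min w,\qquad D=\max x^2-\min x^2,\qquad J=\int_I|\xi|\,|R^2-\xi^2|\,d\xi .$$

Then $|r|\ge|x|\,(|R^2-x^2|-\varepsilon D)$ and $\int_I|\xi|\,d\xi\le D$. The substitution $\zeta=\xi^2$ shows that $J\ge D^2/8$. Every interior point of $I$ is crossed at least twice per period, so

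$$\pi\langle|r||x'|\rangle\ge J-\varepsilon D^2\ge(1-8\varepsilon)J. \tag{9}$$

We claim that $J\ge0.618\sigma^2$. By homogeneity take $A=1$, so that $R^2\ge1.497$. Shrink $I$ to an interval $[\xi_1,\xi_2]$ of length $\pi/2$. By symmetry assume $\xi_2\ge|\xi_1|$. There are three cases.

1. If $\xi_1\ge0$, then $J\ge(\xi_2^2-\xi_1^2)^2/8\ge(\pi/2)^4/8>0.76$.

2. If $\xi_1\le0$ and $\xi_2\ge R$, put $l_1=-\xi_1$ and $l_2=\xi_2-R$. Then $l_1+l_2=\pi/2-R\le0.348$, and
$$J\ge R^4/4+0.718\,l_1^2+1.497\,l_2^2\ge R^4/4+0.485(\pi/2-R)^2 .$$
The last expression increases with $R$ and exceeds $0.618$ at $R^2=1.497$.

3. If $\xi_1\le0$ and $\xi_2\le R$, write $\xi_2=\pi/4+z$. Then $J=R^2(\xi_1^2+\xi_2^2)/2-(\xi_1^4+\xi_2^4)/4$ is a concave function of $z^2$. At $z=0$ it exceeds $0.73$. The other endpoint belongs to case 1 or case 2.

This proves the claim. By (9) and the Cauchy–Schwarz inequality, $2E\langle r^2\rangle\ge0.154\sigma^4$. Then (8) gives $\kappa^2\ge E+0.154\sigma^4/E$. The right side is increasing for $E\ge\sigma$, because $0.154\sigma^2\le1$. Its value at $E=\sigma$ is the required bound. ∎

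### C. An orbit with a larger response

We now find a symmetric orbit that violates the inequality of Lemma 1. For small $\kappa$ we choose it by its phase, and for large $\kappa$ by its range.

**Lemma 2.** *If $\kappa\le4.5$, some symmetric orbit satisfies $\kappa^2<\Psi(\sigma)$.*

*Proof.* On the symmetric orbit, $A_s>0$ at $a=0$, as shown in Lemma 1. At $a=3.01\ell^2$ we have $|x|<\ell$, so $\langle rx\rangle>0$ and $A_s<0$. Choose $a$ with $A_s=0$. By (8),

$$x=A(-\cos t+h),$$

where $h$ consists of odd harmonics $n\ge3$, with amplitudes $B_n$.

Put $\eta^2=\sum n^2B_n^2$, so that $E=\sigma(1+\eta^2)$. By (8) we may write $\kappa=A(1+\lambda^2)$ with $\lambda\ge\eta$. The $\sin t$ component of (4) reads

$$\lambda^2A=2\langle x^3\sin t\rangle-2\varepsilon\langle wx\sin t\rangle. \tag{10}$$

Let $N(\varphi)=(2\langle\varphi^2\rangle)^{1/2}$. Split $h=h_3+h_+$, where $h_3$ is the third harmonic, and write $3B_3=\eta\cos\vartheta$ with $0\le\vartheta\le\pi/2$. Then

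$$N(h)\le\eta/3,\qquad N(h_+)\le(\eta/5)\sin\vartheta,\qquad |h|\le\eta\sqrt{\pi^2/8-1}\le0.484\eta .$$

Expanding the cube gives

$$2A^{-3}\langle x^3\sin t\rangle=\tfrac32\langle h\sin3t\rangle-3\langle h^2\sin2t\rangle+2\langle h^3\sin t\rangle .$$

The first term is at most $(\eta/4)\cos\vartheta$. The second is at most

$$\tfrac32\sum B_nB_{n+2}\le\tfrac32N(h)N(h_+)\le0.1\eta^2\sin\vartheta .$$

Since $\langle h_3^3\sin t\rangle=0$, the third is at most

$$N(h_+)\,N(h^2+hh_3+h_3^2)\le\frac{\eta\sin\vartheta}{5}\Big(\frac{0.484}{3}+\frac19+\frac{\sqrt3}{18}\Big)\eta^2\le0.074\eta^3\sin\vartheta .$$

By (5), $2|\langle wx\sin t\rangle|\le N(x)^2\max|x|$. Maximizing over $\vartheta$ and using $\eta\le\lambda$, we obtain from (10)

$$\lambda^2\le\sigma\,[\lambda H(\lambda)+\varepsilon C(\lambda)], \tag{11}$$

$$H=\sqrt{\tfrac1{16}+(0.1\lambda+0.074\lambda^2)^2},\qquad C=(1+\lambda/2)(1+\lambda^2/9).$$

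Put $\tau=\lambda/\sigma$, so that $\kappa^2=\sigma+\tau^2(2+\lambda^2)\sigma^3$. We distinguish four ranges of $\lambda$.

1. For $\lambda\le0.15$, the bound $\varepsilon\le\kappa^2/200$ gives $\varepsilon C/\sigma\le0.0057$. Hence $\tau^2\le0.251\tau+0.0057$. So $\tau\le0.272$ and $\tau^2(2+\lambda^2)<0.154$.

2. For $0.15\le\lambda\le0.5$, we have $\varepsilon C/\lambda\le0.0009$. So $\tau\le H+0.0009\le0.2602$, and again $\tau^2(2+\lambda^2)<0.154$.

3. For $0.5\le\lambda\le1.2$, we have $\tau\le H+0.0009\le0.3383$. This gives $\tau^2(2+\lambda^2)<0.41$. Moreover,
$$\kappa\sigma^{-3/2}\le(\lambda+1/\lambda)(H+0.0009).$$
The right side is convex, since $(\lambda+1/\lambda)H$ is the Euclidean norm of two positive convex functions. Its endpoint values are below $0.651$ and $0.688$. Hence $\kappa^2<0.492\sigma^3$.

4. For $\lambda\ge1.2$, both $H/\lambda^2$ and $C/\lambda^3$ are decreasing. So (11) gives $\sigma\lambda\ge1.44/0.3383$. Then $\kappa^2=\sigma\lambda\cdot(1+\lambda^2)^2/\lambda>21$, which is excluded.

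In each possible range, $\kappa^2<\Psi(\sigma)$. ∎

**Lemma 3.** *If $\kappa\ge4.5$, some symmetric orbit has $A\ge1.17\kappa^{1/3}$, and hence $\kappa^2<\Psi(\sigma)$. For sufficiently large $\kappa$, the constant $1.17$ can be replaced by $1.70$.*

*Proof.* Let $M=\max x$ on the symmetric orbit. By Proposition 1(ii) and continuity, we can choose $a\in(0,3.01\ell^2)$ with $a=3M^2/4$. Put

$$\rho=M^3/4,\qquad r_0(\xi)=a\xi-\xi^3,\qquad \Delta(\xi)=\rho-r_0(\xi)=(\xi+M)(\xi-M/2)^2 .$$

Direct integration gives

$$\int_{-M}^{M/2}\Delta\,d\xi=\tfrac{27}{16}\rho M,\qquad \int_{-M}^{M}(r_0)_+\,d\xi=\tfrac58\rho M .$$

The first integral is half the area of the static hysteresis loop, whose role as the limiting dissipation is familiar [13].

Consider a half period $[t_0,t_0+\pi]$ in which $x$ goes from $M$ to $-M$. Put $v=-x'$ and $U=-\kappa\sin t$. Then

$$v=U-r_0(x)-\varepsilon wx,\qquad |\varepsilon wx|\le4\varepsilon\rho .$$

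The condition $x'(t_0)=0$ gives $\kappa\sin t_0=\rho_1$ with $(1-4\varepsilon)\rho\le\rho_1\le\rho$. At $t_0$ we also have $x''\le0$ and $w'\ge0$, so $\cos t_0\le0$. Therefore $U\ge\rho_1$ exactly on a final subinterval $[t_1,t_0+\pi]$.

Before $t_1$ we have $x'>0$ wherever $x=M/2$. Consequently $x(t_1)\ge M/2$.

Put $\Delta_1=(\Delta-8\varepsilon\rho)_+$ and $\delta=(U-(1+4\varepsilon)\rho)_+$. On $[t_1,t_0+\pi]$ we have $v\ge\Delta(x)-8\varepsilon\rho$, so $v^2\ge v\Delta_1(x)$. Where $\delta>0$, we have the stronger bound $v\ge\delta+\Delta(x)$. Thus, throughout this subinterval,

$$v^2\ge v\Delta_1(x)+\delta^2+\delta\Delta(x).$$

By (8) and symmetry, $\pi\kappa A/2\ge\int_{t_0}^{t_0+\pi}v^2dt$. Integrating the last inequality gives

$$\frac{\pi\kappa A}{2}\ge\Big(\frac{27}{16}-12\varepsilon\Big)\rho M+\int\delta^2dt+\int\delta\Delta\,dt. \tag{12}$$

On the interval where $\delta>0$, the function $x$ decreases with speed $v\ge\delta$. Hence

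$$\int\delta\Delta\,dt\ge\rho\int\delta\,dt-\tfrac58\rho M .$$

The left side is nonnegative, so it is also at least half of the right side. We use this halved bound in (12).

Let $\chi=(1+4\varepsilon)\rho/\kappa$. If $\chi=\cos\beta<1$, then

$$\int\delta^2dt+\frac{\chi\kappa}{2}\int\delta\,dt=\kappa^2G(\chi),\qquad G=\beta(1+\chi^2)-2\chi\sin\beta .$$

For $\chi\ge1$ put $G=0$. Now use $\rho M=4^{1/3}\rho^{4/3}$ and $\kappa\ge4.5$. We obtain

$$\frac{A}{\kappa^{1/3}}\ge(1-15\varepsilon)\frac2\pi\Big[\frac{11}{8}4^{1/3}\chi^{4/3}+\kappa^{2/3}G\Big]\ge0.998\,\Theta(\chi),$$

where $\Theta=1.389\chi^{4/3}+1.735G$.

For $\chi\ge1$ we have $\Theta\ge1.389$. On $(0,1)$,

$$G'=2\chi\beta-3\sin\beta,\qquad G''=2\beta+\cot\beta\ge1+\pi/2,$$

so $\Theta''\ge4.4$. At $\beta=\pi/4$ we find $\Theta>1.184$ and $|\Theta'|<0.104$. Therefore $\Theta\ge1.184-0.104^2/8.8>1.182$ everywhere. This gives $A\ge1.17\kappa^{1/3}$, and so $\kappa^2<0.41\sigma^3\le\Psi(\sigma)$.

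Finally let $\kappa\to\infty$. Since $A=O(\kappa^{1/3})$, (12) forces $\kappa^{-2}\int\delta^2dt\to0$, and hence $\liminf\chi\ge1$. The first term of (12) alone then gives

$$\liminf\frac{A}{\kappa^{1/3}}\ge(1-14\varepsilon)\frac{27\cdot4^{1/3}}{8\pi}>1.70 .\qquad∎$$

### D. Proof of Theorem 1

By Proposition 1(i), every solution has the response of an orbit. By Lemma 1 and Proposition 1(iii), an orbit with $\sigma>\sigma_*$ has $0<a<3.01\ell^2$ and is the only orbit at that value of $a$. It is therefore symmetric and attracts all solutions.

Lemmas 2 and 3 show that such orbits exist. The symmetric orbit depends continuously on $a\in[0,3.01\ell^2]$. So the maximum is attained, and the set in (b) is open. For $g\ge g_0$, uniqueness is part of Proposition 1(iii).

We next count the zeros of a symmetric orbit. At a zero, $x'=\kappa\sin t$, so there is at most one zero in $(0,\pi)$, and it is simple. Suppose that $x(0)=0$. Then $x''(0)=\kappa>0$, so $x>0$ on $(0,\pi)$. But symmetry gives $x(\pi)=x'(\pi)=0$ and $x''(\pi)<0$, a contradiction. Thus $x(\pi)=-x(0)\ne0$, and the zeros are spaced exactly $\pi$ apart. This proves (a) and (b).

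At a maximum, $\kappa^2<\sigma+0.41\sigma^3$. In the original units this implies

$$1<\omega^2Q^2+(1.88F^2Q^2)^3 ,$$

which is impossible if $(\omega^2+1.88F^2)Q^2\le1$. This gives the lower bound in (c).

The bound $A\le(4/\pi)\,2.003\ell$ gives $Q<1.28/F$. By (8), $A\le\kappa$, that is, $Q\le1/\omega$. Equality would require $\varepsilon w$ to be constant and $x$ to be a sinusoid. The third harmonic of $x^3$ would then be unbalanced in (4). This proves (c).

As $\omega\to0$ we have $\kappa\to\infty$, so Lemma 3 gives $A\ge1.70\kappa^{1/3}$ at a maximum. Hence $Q_{\max}\ge1.07/F$. Also $M_a\ge\pi A/4\ge1.335\kappa^{1/3}$, so

$$a=(1-\varepsilon)M_a^2-\kappa/M_a\ge1.6\ell^2 .$$

This proves (d). ∎

## 4. Large but finite frequency $\Omega$

We return to the original variables.

**Theorem 2.** *Assume (3). Let $\Omega_j\to\infty$ and $g_j^2/(2\Omega_j^2)\to s<\infty$. Let $(x_j,y_j)$ be solutions of (1) with $y_j>0$ and responses $Q_j$. Then $\limsup Q_j$ is at most the largest response of (2) at this $s$.*

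*If (2) has only one orbit $(X,Y)$ at this $s$, then $Q_j$ tends to its response, and*

$$\lim_{j\to\infty}\limsup_{t\to\infty}\Big(\big|x_j+(g_j/\Omega_j)\cos\Omega_jt-X\big|+|y_j-Y|\Big)=0 .$$

*Proof.* Put $z_j=(x_j+(g_j/\Omega_j)\cos\Omega_jt,\ y_j)$. It solves a polynomial system whose coefficients are bounded uniformly in $j$. The form $b_1X^4+b_2Y^4-2\gamma X^2Y^2$ is positive definite, and $\dot y\ge(a_2-b_2y^2)y$. So all $z_j$ eventually stay in one compact subset of $y>0$.

We use the first-order averaging theorem [14]. It applies to a smooth system $\dot z=\Phi(z,t,\Omega t)$ that is periodic in its last two arguments. Solutions in a compact set differ by $O(1/\Omega)$ from solutions of the averaged system with the same initial value. This holds on intervals of fixed length, uniformly in the initial time.

For each $j$, take a limit of the empirical measures of the points $z_j(nT)$ along a sequence that realizes $Q_j$. By averaging, every limit of these measures as $j\to\infty$ is invariant under the period map of (2). By Proposition 1(i) and Poincaré recurrence, it is concentrated on fixed points. The limiting Fourier coefficient is thus an average of coefficients of orbits of (2), since $\cos\Omega_jt$ contributes nothing at frequency $\omega$. This proves the first assertion.

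Suppose that the displayed limit were not zero. Translating by suitable large multiples of $T$ and passing to a subsequence, we would obtain a solution of (2) that differs from $(X,Y)$ and stays in the compact set for all real $t$. This contradicts Proposition 1(iv). The convergence of $Q_j$ follows. ∎

Consider any fixed bounded range of $g/\Omega$ that contains $[0,g_0/\Omega]$. On this range the supremum of $Q$ for (1) tends to $Q_{\max}$ as $\Omega\to\infty$. Solutions whose responses approach $Q_{\max}$ eventually have $g_1<g<g_0$, and their slow parts approach symmetric orbits with residence time $T/2$.

## 5. Conclusion

We have located the global maximum of the VR curve of two coupled overdamped anharmonic oscillators under the explicit conditions (3), in the limit of large $\Omega$. The main results are as follows.

(i) The slow motion always becomes periodic with the signal period.

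(ii) At every maximum of $Q$, the slow motion has residence time exactly $T/2$ in each well. This proves the main VR conclusion of [4] in this limit.

(iii) The condition $T/2$ is necessary for the maximum but does not locate it. It holds in a neighbourhood of every maximum and for all $g\ge g_0$.

(iv) Every maximum satisfies $g_c<g_{\max}<g_0$, and $Q_{\max}<1/\omega$. The position and height given by linear theory are therefore never exact.

(v) The height is of order $1/(\omega+F)$, with explicit constants. For sufficiently slow signals it is at least $1.07/F$, while the response at $g_0$ is below $0.74/F$.

The residence times above refer to the slow variable and ignore additional zero crossings caused by the fast ripple. Theorem 2 gives no error bound at the particular value $\Omega=5$. We have not proved that the maximizer is unique, and we have not treated strong coupling or the stochastic resonance part of [4].
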